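\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ba}{\mathbb A}
\newcommand{\ml}{\mathcal L}
\newcommand{\mo}{\mathcal O}
\newcommand{\ms}{\mathcal S}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Mp}{\widetilde{\mathrm{SL}}_2}
\newcommand{\bs}{\backslash}
\newcommand{\ua}{\underline{a}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the Whittaker period formula on metaplectic $\SL_2$}
\author{Claude}
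\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Whittaker period formula on $\Mp$ over an arbitrary number field by evaluating one
distribution at one point in two ways. The distribution is the integral of the ternary theta kernel
against a cusp form on $\Mp$ and a cusp form on $\PGL_2$, and the point is a vector of norm one.
The argument does not call on the Rallis inner product formula, on Bessel identities, or on
asymptotic estimates for representations of the metaplectic group.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

Waldspurger \cite{W81} discovered that squares of Fourier coefficients of forms of half integral
weight are essentially central $L$-values. The Whittaker period formula is the exact adelic form of
this relation.

Let $F$ be a number field with adele ring $\ba$, let $\psi$ be a nontrivial character of $F\bs\ba$,
and put $n(b)=\mat1b01$. Let $\sigma=\otimes_v\sigma_v$ be a genuine irreducible cuspidal
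automorphic representation of $\Mp(\ba)$. With respect to Tamagawa measures, its Whittaker period
and its inner product are
\[
\ell(\varphi)=\int_{F\bs\ba}\varphi(n(b))\psi(-b)\,db,\qquad
(\varphi_1,\varphi_2)=\int_{\SL_2(F)\bs\SL_2(\ba)}\varphi_1(g)\overline{\varphi_2(g)}\,dg .
\]
Factor the inner product into invariant local inner products $(\,,\,)_v$. The local period is
\[
\ml_v(\varphi_{1,v},\varphi_{2,v})
=\int_{F_v}\big(\sigma_v(n(b))\varphi_{1,v},\varphi_{2,v}\big)_v\,\psi_v(-b)\,db ,
\]
regularized as in \cite{Qiu}. That is, one replaces $\psi_v(-b)$ by $\psi_v(-b\tau)$ and reads the
integral as a tempered distribution in $\tau$. This distribution is a smooth function on
$F_v^\times$ (Lemma~\ref{density}), and $\ml_v$ is its value at $\tau=1$.

\textbf{Our aim} is a short proof of the following theorem of Qiu \cite{Qiu}.

\begin{theorem*}
Assume that $\sigma$ is orthogonal to the elementary theta series and that $\ell\neq0$ on $\sigma$.
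Let $\pi$ be the theta lift of $\sigma$ to $\PGL_2(\ba)$ with respect to $\psi$. For all
decomposable $\varphi_1,\varphi_2\in\sigma$,
\[
\ell(\varphi_1)\overline{\ell(\varphi_2)}
=\frac12\cdot\frac{L(\frac12,\pi)\zeta_F(2)}{L(1,\pi,\ad)}
\prod_v\frac{L(1,\pi_v,\ad)}{L(\frac12,\pi_v)\zeta_{F_v}(2)}\,\ml_v(\varphi_{1,v},\varphi_{2,v}),
\]
and almost all factors of the product equal $1$.
\end{theorem*}

By the uniqueness of Whittaker models, the problem is to find a constant. We recall how this has
been done before.

\medskip
(a) For particular vectors, the constant can be found from the adjointness of the Shimura and
Shintani lifts, by computing both lifts with an explicit kernel. This is the method of Kohnen and
Zagier \cite{KZ}; see also \cite{KS,Sh,KM,Ko}. The kernel has to be adapted to the weight and the
level.

\medskip
(b) Baruch and Mao \cite{BM07} treated totally real fields, and Chai and Qi \cite{CQ2} later treated
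all number fields. They combine Jacquet's relative trace formula with local Bessel identities, which
are proved separately over $p$-adic, real and complex fields \cite{BM03,BM05,CQ1}. Gan and Wan
\cite{GW}, following an idea of Mao and Rallis, derive local identities of this type from the theta
correspondence and Plancherel theory.

\medskip
(c) Lapid and Mao \cite{LM15,LM17} use automorphic descent. This covers metaplectic groups of any
rank when $F$ is totally real and the archimedean components are square-integrable. With Morimoto
\cite{LMM} they have recently treated symplectic and even orthogonal groups, assuming temperedness
at infinity. There the nonarchimedean constants are computed on highly localized test vectors.

\medskip
(d) The closest work is \cite{Qiu}, which transports the period formula from $\pi$ to $\sigma$ by
the Rallis inner product formula. This leads to an identity between iterated local integrals. Its
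proof uses an isometry theorem for a quadratic Fourier transform, together with bounds for matrix
coefficients and Whittaker functions that come from the classification of the unitary dual.

\medskip
We return to the adjointness in (a), but we compute neither lift for a special kernel. Fix
$\varphi\in\sigma$ and $f\in\pi$, and regard
\[
I(\phi)=\iint\theta_\phi(g,h)\,\overline{\varphi(g)}\,\overline{f(h)}\,dg\,dh
\]
as a distribution in the component of the Schwartz function $\phi$ at a large finite set of places.
Near the vector $e=\mat100{-1}$ this distribution is a continuous function $J$. Integrating over $h$
first, we find that $J(e)$ is the unknown constant times Hecke's integral for $L(\frac12,\pi)$.
Integrating over $g$ first and letting $\phi$ tend to the Dirac mass at $e$, we find that the
Kirillov function of the lift of $\varphi$ tends to a constant. So $J(e)$ is also given by the
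Rankin--Selberg formula for the inner product on $\pi$, which involves $L(1,\pi,\ad)$. Equating the
two values proves the theorem. The only bound on a metaplectic Whittaker function that we need is
that it is bounded.

The new step is this evaluation at $e$, which occupies Section~\ref{transfer}. Sections 1--3 derive
known facts in the form that we need. The smoothness in Section 1 is obtained from the action of the
torus, as it is in \cite{Qiu}. Section 2 is classical, and the two unfoldings in Section 3 are
Waldspurger's \cite{W80}. Apart from textbook material on $\GL_2$ and the Weil representation, we
quote two results, both of which are also background in \cite{Qiu} and in (b). One is the local
uniqueness of Whittaker models. The other is Waldspurger's theorem that $\pi$ is irreducible
cuspidal and lifts back to $\sigma$. Neither gives any information about the constant.

\setcounter{section}{-1}
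\section{Notations}

Put $G=\SL_2$ and $H=\PGL_2$. Let $N=\{n(b)\}\subset G$, lifted canonically to the cover
$\widetilde G$, and let $\ua\in\widetilde G$ denote a lift of $\mat a00{a^{-1}}$. In $H$ put
\[
t(y)=\mat y001,\qquad u(b)=\mat1b01,\qquad \bar u(c)=\mat10c1,\qquad T=\{t(y)\}.
\]
We take $\sigma$ and $\pi$ to consist of smooth vectors, not necessarily finite under a maximal
compact subgroup. Continuity refers to the usual Fr\'echet topology at each finite level. For
$\varphi\in\sigma$ and $f\in\pi$ put
\[
W_\varphi(g)=\ell(\sigma(g)\varphi),\qquad W_f(h)=\int_{F\bs\ba}f(u(b)h)\psi(2b)\,db .
\]

For a finite set $S$ of places, write $k=\prod_{v\in S}F_v$ and $|\cdot|=\prod_{v\in S}|\cdot|_v$.
Additive measures are self-dual for $\psi$, and $\widehat\lambda(b)=\int_k\lambda(x)\psi(bx)\,dx$.
Smooth functions are locally constant in the nonarchimedean variables, and $\ms$ denotes the space
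of Schwartz--Bruhat functions.

Except in Section 1, $S$ is \emph{large} in the following sense.
\begin{itemize}
\item It contains the archimedean and dyadic places and the places where $\psi$ is ramified.
In particular $|2|=1$ on $k$, by the product formula.
\item Let $\sigma_S\subset\sigma$ and $\pi_S\subset\pi$ be the spaces of vectors fixed by
$G(\mo_v)$, respectively $H(\mo_v)$, for all $v\notin S$. Then $\ell$ is nonzero on $\sigma_S$ and
$f\mapsto W_f(1)$ is nonzero on $\pi_S$.
\end{itemize}
A superscript $S$ removes the Euler factors in $S$, and we abbreviate $\Delta=\zeta_F^S(2)^{-1}$.

The Tamagawa measures on $G(\ba)$ and $H(\ba)$ are the products of the local measures
\begin{equation}\label{haar}
\begin{aligned}
dg&=db\,d\eta_1\,d\eta_2, & g&=n(b)\mat{\eta_2^{-1}}0{\eta_1}{\eta_2},\\
dh&=|y|^{-1}dy\,db\,dc,\qquad & h&=t(y)u(b)\bar u(c).
\end{aligned}
\end{equation}
For $v\notin S$, both $G(\mo_v)$ and $H(\mo_v)$ have volume $\zeta_{F_v}(2)^{-1}$. On
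$\ba^\times\cong T(\ba)$ we use the measure $d^\times y$ that is $dy/|y|$ on $k^\times$ and gives
$\mo_v^\times$ volume $1$ for $v\notin S$. The group of idele classes of norm one then has volume
$\Res_{s=1}\zeta_F^S(s)$.

\section{The Fourier transform of a matrix coefficient}

In this section $S$ is any nonempty finite set of places, possibly a single place, and $\rho$ is a
unitary representation of $\widetilde G(k)$. By the spectral theorem, two vectors
$\varphi_1,\varphi_2$ determine a unique complex measure $\mu=\mu_{\varphi_1,\varphi_2}$ on $k$ with
\begin{equation}\label{spectral}
(\rho(n(b))\varphi_1,\varphi_2)=\int_k\psi(b\tau)\,d\mu(\tau),
\qquad\|\mu\|\leq\|\varphi_1\|\,\|\varphi_2\| .
\end{equation}
Thus $\mu$ is the distribution $\int_k(\rho(n(b))\varphi_1,\varphi_2)\psi(-b\tau)\,db$.

\begin{lemma}\label{density}
If $\varphi_1,\varphi_2$ are smooth, then $\mu=D_{\varphi_1,\varphi_2}(\tau)\,d\tau$ on $k^\times$
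for a smooth function $D_{\varphi_1,\varphi_2}$. The Hermitian form
$\ml_S(\varphi_1,\varphi_2):=D_{\varphi_1,\varphi_2}(1)$ is continuous on smooth vectors, and
\begin{align}
\ml_S(\rho(n(b))\varphi_1,\varphi_2)&=\psi(b)\,\ml_S(\varphi_1,\varphi_2),\label{Nequi}\\
D_{\varphi_1,\varphi_2}(a^2)&=|a|^{-2}\,\ml_S(\rho(\ua)\varphi_1,\rho(\ua)\varphi_2).\label{Aequi}
\end{align}
\end{lemma}

\begin{proof}
Since $\ua^{-1}n(b)\ua=n(a^{-2}b)$, the measure $\mu_{\rho(\ua)\varphi_1,\rho(\ua)\varphi_2}$ is the
image of $\mu$ under $\tau\mapsto a^{-2}\tau$. Squaring is an open map on $k^\times$, so $\mu$ is
invariant under an open subgroup of $F_v^\times$ for each finite $v\in S$. Locally on $k^\times$ it
is therefore a distribution in the archimedean variables alone.

Now differentiate in the archimedean components of $a$. We find that any product of infinitesimal
dilations carries $\mu$ to a finite sum of measures $\mu_{X_1\varphi_1,X_2\varphi_2}$, with
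$X_1,X_2$ in the enveloping algebra. These dilations span the archimedean tangent space at each
point of $k^\times$. So after we multiply $\mu$ by a smooth cutoff supported near a point of
$k^\times$, each of its derivatives is a measure, of total variation bounded by a finite sum of
products $\|X_1\varphi_1\|\,\|X_2\varphi_2\|$. Its Fourier transform is then rapidly decreasing,
with bounds of the same kind. Fourier inversion gives both the smoothness of $D$ and the continuity
of $\ml_S$.

The first sentence of the proof now gives \eqref{Aequi}. Finally, \eqref{spectral} shows that
$\mu_{\rho(n(b))\varphi_1,\varphi_2}=\psi(b\tau)\mu$ and $\mu_{\varphi_2,\varphi_1}=\overline\mu$,
which gives \eqref{Nequi} and the Hermitian symmetry.
\end{proof}

\section{Whittaker functions on \texorpdfstring{$\PGL_2$}{PGL(2)}}

Here we choose a test vector in $\pi$, and we record the formulas of Hecke and of Rankin--Selberg
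for it.

\subsection{Local theory}
We use two standard facts about the Whittaker model of the unitary generic representation $\pi_v$;
see \cite{Go,JL,Ja}. First, the Kirillov inner product
$\int_{F_v^\times}W_1(t(y))\overline{W_2(t(y))}\,d^\times y$ converges absolutely and is invariant
under $H(F_v)$. Second, for $v\notin S$ and $\mathrm{Re}(s)$ large, the spherical Whittaker function
with $W(1)=1$ satisfies
\begin{equation}\label{unram}
\begin{aligned}
\int_{F_v^\times}W(t(y))|y|^{s-\frac12}d^\times y&=L(s,\pi_v),\\
\int_{F_v^\times}|W(t(y))|^2|y|^{s-1}d^\times y
&=\frac{\zeta_{F_v}(s)L(s,\pi_v,\ad)}{\zeta_{F_v}(2s)}.
\end{aligned}
\end{equation}

\subsection{Global theory}
Put $P(f)=\int_{F^\times\bs\ba^\times}f(t(y))\,d^\times y$. Cusp forms decrease rapidly, so the
integral converges absolutely and $P(\pi(h)f)$ is continuous in $h$.

\begin{proposition}\label{gl2}
There is $f\in\pi_S$ such that the function $w(y)=W_f(t(y))$ on $k^\times$ has compact support,
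$\int_{k^\times}w\,d^\times y=1$, and
\begin{align}
P(f)&=L^S(\tfrac12,\pi),\label{hecke}\\
(f',f)&=2\Delta\,L^S(1,\pi,\ad)\int_{k^\times}W_{f'}(t(y))\,\overline{w(y)}\,d^\times y
\qquad\text{for all }f'\in\pi_S.\label{RS}
\end{align}
\end{proposition}

\begin{proof}
Take a decomposable $f_0\in\pi_S$ with $W_{f_0}(1)\ne0$, and a decomposable
$\lambda\in C_c^\infty(k^\times)$ with $\int\lambda(y)W_{f_0}(t(y))\,d^\times y=1$. The vector
$f=\int_k\widehat\lambda(2b)\pi(u(b))f_0\,db$ is decomposable, and Fourier inversion gives
$w(y)=\lambda(y)W_{f_0}(t(y))$. By the Fourier expansion of $f$ and \eqref{unram},
\[
\int_{F^\times\bs\ba^\times}f(t(y))|y|^{s-\frac12}d^\times y
=L^S(s,\pi)\int_{k^\times}w(y)|y|^{s-\frac12}d^\times y
\]
for $\mathrm{Re}(s)$ large. Both integrals are entire, and $s=\frac12$ gives \eqref{hecke}.

Both sides of \eqref{RS} are continuous in $f'$, so we may take $f'$ decomposable. Let
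$\Phi\in\ms(k^2)$ have integral $1$, and extend it to $\ba^2$ by the characteristic functions of the
$\mo_v^2$. Put
\[
E(h,s)=|\det h|^s\int_{F^\times\bs\ba^\times}\sum_{0\neq\eta\in F^2}\Phi(z\eta h)|z|^{2s}d^\times z .
\]
By Poisson summation, the pole at $s=1$ comes from the term
$|\det h|^{s-1}\int_{|z|\le1}|z|^{2s-2}d^\times z$. Its residue is therefore
$\frac12\Res_{s=1}\zeta_F^S(s)$. For $s>1$, unfolding and \eqref{unram} give
\[
\int_{H(F)\bs H(\ba)}f'(h)\overline{f(h)}E(h,s)\,dh=\Delta\,\zeta_F^S(s)L^S(s,\pi,\ad)\,Z(s),
\]
where $Z(s)$ is the absolutely convergent integral
\[
Z(s)=\int_k\int_{k^\times}\int_{k^\times}(W_{f'}\overline{W_f})(t(y)\bar u(c))\,
\Phi(zc,z)\,|y|^{s-1}|z|^{2s}\,d^\times y\,d^\times z\,dc .
\]
At $s=1$ the integral over $y$ is the Kirillov inner product, so it is independent of $c$, and the
remaining integral is $\int\Phi=1$. The same reasoning and Cauchy--Schwarz show that $Z(1)$
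converges absolutely. Hence, as $s\to1^+$, $Z(s)$ tends to the integral in \eqref{RS}. Comparing
residues proves \eqref{RS}.
\end{proof}

Taking $f'=f$ shows that $L^S(1,\pi,\ad)\ne0$. Also $L^S(\frac12,\pi)$ is real, because
$\overline\pi\cong\pi^\vee\cong\pi$.

\section{Whittaker functions on \texorpdfstring{$\Mp$}{metaplectic SL(2)}}

We now name the unknown constant, and we write down the Whittaker functions of the theta lifts in
both directions.

\subsection{Local theory}
Each $\sigma_v$ has at most one continuous $\psi_v$-Whittaker functional up to a scalar; see
\cite{W80}, and also \cite{Sz} and \cite[Chapter 15]{Wa}. The algebraic tensor product
$\otimes_{v\in S}\sigma_v$ is dense in $\sigma_S$. So every continuous functional on $\sigma_S$ that
transforms by $\psi$ under $N(k)$ is a multiple of $\ell$. Apply Lemma~\ref{density} to the Hilbert
completion of $\sigma_S$. By \eqref{Nequi} there is a constant $C_S$ such that
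\begin{equation}\label{defC}
\ml_S(\varphi_1,\varphi_2)=C_S\,\ell(\varphi_1)\overline{\ell(\varphi_2)}
\qquad(\varphi_1,\varphi_2\in\sigma_S).
\end{equation}
We do not yet claim that $C_S\neq0$. By \eqref{Aequi},
\begin{equation}\label{DW}
D_{\varphi_1,\varphi_2}(a^2)=C_S\,|a|^{-2}\,W_{\varphi_1}(\ua)\overline{W_{\varphi_2}(\ua)}
\qquad(a\in k^\times).
\end{equation}

\subsection{Global theory}
Let $V$ be the space of $2\times2$ matrices of trace zero, with coordinates and quadratic form
\[
x=(x_+,x_0,x_-)=\mat{x_0}{x_+}{x_-}{-x_0},\qquad q(x)=-\det x=x_0^2+x_+x_- .
\]
Put $e=(0,1,0)$. Over a field of characteristic zero, every $x$ with $q(x)=1$ is conjugate to $e$,
and the stabilizer of $e$ in $H$ is $T$.

Let $\omega$ be the Weil representation of $\widetilde G\times H$ attached to $(V,q)$ and $\psi$. Let
$\omega_1$ be that of $\widetilde G$ attached to the form $x_0^2$. Over $\ba$ or over $k$, we have
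$\omega(h)\phi(x)=\phi(h^{-1}xh)$ and
\begin{equation}\label{weil}
\begin{aligned}
\omega(n(b))\phi(x)&=\psi(bq(x))\phi(x),&\omega(\ua)\phi(x)&=\chi(\ua)|a|^{3/2}\phi(ax),\\
\omega_1(n(b))\beta(x_0)&=\psi(bx_0^2)\beta(x_0),\quad&
\omega_1(\ua)\beta(x_0)&=\chi(\ua)|a|^{1/2}\beta(ax_0),
\end{aligned}
\end{equation}
where $\chi$ is a genuine character of finite order. Since $V$ is the sum of a line and a hyperbolic
plane, the partial Fourier transform
\[
\widehat\phi(x_0;\eta_1,\eta_2)=\int\phi(x_+,x_0,\eta_1)\psi(x_+\eta_2)\,dx_+
\]
gives the usual mixed model, in which
\begin{equation}\label{mixedG}
\widehat{\omega(g)\phi}(x_0;\eta)=\big[\omega_1(g)\widehat\phi(\,\cdot\,;\eta g)\big](x_0).
\end{equation}
The map $x\mapsto h^{-1}xh$ sends $x$ to $(x_+/y,x_0,yx_-)$ if $h=t(y)$, and it sends $(x_+,x_0,0)$
to $(x_++2bx_0,x_0,0)$ if $h=u(b)$. Hence
\begin{equation}\label{mixedH}
\begin{aligned}
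\widehat{\omega(t(y))\phi}(x_0;\eta)&=|y|\,\widehat\phi(x_0;y\eta),\\
\widehat{\omega(u(b))\phi}(x_0;0,\eta_2)&=\psi(-2bx_0\eta_2)\,\widehat\phi(x_0;0,\eta_2).
\end{aligned}
\end{equation}

For $\phi\in\ms(V(\ba))$ put $\theta_\phi(g,h)=\sum_{x\in V(F)}\omega(g,h)\phi(x)$. The two lifts are
\[
\theta(\phi,\varphi)=\int_{G(F)\bs G(\ba)}\theta_\phi(g,\cdot)\,\overline{\varphi(g)}\,dg,\qquad
\theta(\phi,f)=\int_{H(F)\bs H(\ba)}\theta_\phi(\cdot,h)\,\overline{f(h)}\,dh .
\]

\begin{proposition}[Waldspurger \cite{W80,W91}; see the summary in {\cite[\S3]{BM07}}]\label{wald}
Suppose that $\sigma$ is orthogonal to the elementary theta series and that $\ell\neq0$ on $\sigma$.
Then the forms $\theta(\phi,\varphi)$ with $\varphi\in\sigma$ generate an irreducible cuspidal
representation $\pi$, and $\theta(\phi,f)\in\sigma$ for all $f\in\pi$ and all $\phi$.
\end{proposition}

The last assertion incorporates Waldspurger's multiplicity one theorem. The proposition is usually
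stated for data that are finite under maximal compact subgroups. It extends to smooth data by
continuity, since $\theta_\phi$ has uniform moderate growth and cusp forms decrease rapidly.

From now on $\phi$ lies in $\ms(V(k))$, and we extend it to $V(\ba)$ by the characteristic functions
of $V(\mo_v)$, $v\notin S$. These are fixed by $G(\mo_v)\times H(\mo_v)$, so the lifts of $\phi$ lie
in $\pi_S$ and $\sigma_S$.

\begin{lemma}
For $f\in\pi_S$, $\varphi\in\sigma_S$, $g\in\widetilde G(k)$ and $h\in H(k)$,
\begin{align}
W_{\theta(\phi,f)}(g)&=\Delta\int_{T(k)\bs H(k)}\omega(g,h')\phi(e)\,
\overline{P(\pi(h')f)}\,dh',\label{unfold1}\\
W_{\theta(\phi,\varphi)}(h)&=\Delta\int_{N(k)\bs G(k)}\widehat{\omega(g',h)\phi}(1;0,1)\,
\overline{W_\varphi(g')}\,dg'.\label{unfold2}
\end{align}
\end{lemma}

\begin{proof}
The $\psi$-coefficient of $\theta_\phi$ along $N$ is the part of the sum with $q(x)=1$, namely
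$\sum_{\gamma\in T(F)\bs H(F)}\omega(g,\gamma h')\phi(e)$. The sum of the absolute values has
moderate growth in $h'$, so we may unfold against $\overline f$. This gives the integral in
\eqref{unfold1}, taken over $T(\ba)\bs H(\ba)$. Let $v\notin S$. If $x\in V(\mo_v)$ and $q(x)=1$,
the idempotents $\frac12(1\pm x)$ split $\mo_v^2$, so $x$ is conjugate to $e$ under $H(\mo_v)$. At
$v$ the integrand is therefore supported on $T(F_v)H(\mo_v)$, where it is constant. So $v$
contributes the volume $\zeta_{F_v}(2)^{-1}$, and \eqref{unfold1} follows.

Next apply Poisson summation in $x_+$. By \eqref{mixedG} and the invariance of
$\beta\mapsto\sum_{\xi\in F}\beta(\xi)$ under $\omega_1(G(F))$,
\[
\theta_\phi(g',h)=\sum_{\xi\in F}\widehat{\omega(g',h)\phi}(\xi;0,0)
+\sum_{\gamma\in N(F)\bs G(F)}\ \sum_{\xi\in F}\widehat{\omega(\gamma g',h)\phi}(\xi;0,1).
\]
Replace $h$ by $u(b)h$ and integrate against $\psi(2b)$ over $F\bs\ba$. By \eqref{mixedH}, only the
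terms of the second sum with $\xi=1$ survive. The function
$M(g')=\widehat{\omega(g',h)\phi}(1;0,1)$ satisfies $M(n(b)g')=\psi(b)M(g')$. So unfolding against
$\overline\varphi$ gives the integral in \eqref{unfold2}, taken over $N(\ba)\bs G(\ba)$. To justify
this, write $g'=\ua\kappa$ with $\kappa$ in the maximal compact subgroup. Then
\[
|M(g')|=|a|^{1/2}\,\big|\widehat{\omega(\kappa,h)\phi}(a;0,a^{-1})\big| ,
\]
which is integrable over $\ba^\times$ against any power of $|a|$, while $\varphi$ is bounded. The
same formula shows that at $v\notin S$ the integrand is supported on $N(F_v)G(\mo_v)$. It is constant
there, so $v$ again contributes $\zeta_{F_v}(2)^{-1}$.
\end{proof}

\section{The comparison of the two lifts}\label{transfer}

Fix $\varphi\in\sigma_S$ with $\ell(\varphi)=1$, and fix $f$ and $w$ as in Proposition~\ref{gl2}.
Integrating $\theta_\phi$ against $\overline\varphi\otimes\overline f$ in either order gives a
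tempered distribution on $V(k)$,
\begin{equation}\label{adjoint}
I(\phi)=\big(\theta(\phi,f),\varphi\big)=\big(\theta(\phi,\varphi),f\big).
\end{equation}
Choose an open neighbourhood $A$ of $1$ in $k^\times$ on which squaring is injective, and on which
the lifts $\ua$ can be chosen continuously with $\chi(\ua)=1$. Put $A^2=\{a^2:a\in A\}$. Then
$\Omega=\{x\in V(k):q(x)\in A^2\}$ is an open neighbourhood of $e$.

We begin with the first expression in \eqref{adjoint}.

\begin{lemma}\label{first}
On $\Omega$ the distribution $I$ is a continuous function $J$, and
\[
J(e)=\Delta\,C_S\,L^S(\tfrac12,\pi).
\]
\end{lemma}

\begin{proof}
Let $\phi\in C_c^\infty(\Omega)$. Put $\varphi'=\theta(\phi,f)$, which lies in $\sigma_S$, and
$\mu=\mu_{\varphi',\varphi}$. By \eqref{weil}, $(\sigma(n(b))\varphi',\varphi)=I(\psi(bq)\phi)$.
Integrating this against $\widehat\lambda(-b)$ gives
\[
\int_k\lambda\,d\mu=I\big((\lambda\circ q)\phi\big)\qquad(\lambda\in C_c^\infty(k)).
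\]
So $\mu$ is carried by the compact set $q(\supp\phi)\subset A^2$, and
$I(\phi)=\mu(k)=\int_{A^2}D_{\varphi',\varphi}(\tau)\,d\tau$. Substitute $\tau=a^2$, so that
$d\tau=|a|\,da$. Using \eqref{DW} and then \eqref{unfold1}, we get
\begin{align*}
I(\phi)&=C_S\int_AW_{\varphi'}(\ua)\,\overline{W_\varphi(\ua)}\,|a|^{-1}da\\
&=\Delta\,C_S\int_A\int_{T(k)\bs H(k)}\phi(a\,h^{-1}eh)\,\overline{P(\pi(h)f)}\;
\overline{W_\varphi(\ua)}\,|a|^{1/2}\,dh\,da .
\end{align*}

The map $(a,h)\mapsto x=a\,h^{-1}eh$ is a bijection from $A\times(T(k)\bs H(k))$ onto $\Omega$. For
$h=u(b)\bar u(c)$ the quotient measure is $db\,dc$, and
\[
x=a\cdot(2b,\ 1+2bc,\ -2c-2bc^2).
\]
At $b=c=0$ the Jacobian has absolute value $|4a^2|=|a|^2$. The group $H(k)$ preserves $dh$ and $dx$,
so the map is everywhere a local isomorphism and $dx=|a|^2\,da\,dh$. Therefore
$I(\phi)=\int\phi J\,dx$, where
\[
J(a\,h^{-1}eh)=\Delta\,C_S\,|a|^{-3/2}\,\overline{W_\varphi(\ua)}\;\overline{P(\pi(h)f)} .
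\]
This function is continuous, and \eqref{hecke} gives its value at $e$.
\end{proof}

The second expression in \eqref{adjoint} gives a value of $J(e)$ that does not involve $C_S$.

\begin{lemma}\label{second}
$J(e)=2\Delta^2L^S(1,\pi,\ad)$.
\end{lemma}

\begin{proof}
Take $\phi(x)=\alpha(x_+)\beta(x_0)\gamma(x_-)$, where $\alpha,\beta,\gamma\in C_c^\infty(k)$ are
nonnegative functions of integral $1$. We take them supported so close to $0,1,0$ respectively that
$\supp\beta\subset A$ and $\supp\phi\subset\Omega$. If $g$ has bottom row $\eta=(\eta_1,\eta_2)$,
then \eqref{mixedG} and \eqref{mixedH} give
\[
\widehat{\omega(g,t(y))\phi}(1;0,1)=|y|\,\gamma(y\eta_1)\,\widehat\alpha(y\eta_2)\cdot
\omega_1(g)\beta(1).
\]
The product
\[
R(\eta)=\overline{W_\varphi(g)}\cdot\omega_1(g)\beta(1)
\]
depends only on the image of $g$ in $N(k)\bs G(k)$, that is, on $\eta$. It is continuous on
$k\times k^\times$, a subset of full measure in $k^2$. It is also bounded. Indeed $W_\varphi$ is
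bounded because $\varphi$ is, and
$|\omega_1(\ua\kappa)\beta(1)|=|a|^{1/2}|\omega_1(\kappa)\beta(a)|$, where $\omega_1(\kappa)\beta$
stays in a bounded subset of $\ms(k)$ as $\kappa$ runs over the maximal compact subgroup.

Apply \eqref{RS} to $f'=\theta(\phi,\varphi)$ and insert \eqref{unfold2}. By \eqref{haar}, the
measure on $N(k)\bs G(k)$ is $d\eta$. After the substitution $\eta_1=x_-/y$ we obtain
\[
\int\phi J\,dx=I(\phi)=2\Delta^2L^S(1,\pi,\ad)\int_k\gamma(x_-)Q(x_-)\,dx_-,
\]
where
\[
Q(x_-)=\int_{k^\times}\int_{k^\times}\overline{w(y)}\,\widehat\alpha(y\eta_2)\,
R(x_-/y,\eta_2)\,d\eta_2\,d^\times y .
\]
Since $w$ has compact support in $k^\times$, the function $w(y)\widehat\alpha(y\eta_2)$ is
integrable. Since $R$ is bounded, Fubini's theorem applies above, and $Q$ is continuous by dominated
convergence.

Keep $\alpha$ and $\beta$ fixed and shrink the support of $\gamma$ to $0$. We get
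\begin{equation}\label{limit}
\iint\alpha(x_+)\beta(x_0)J(x_+,x_0,0)\,dx_+\,dx_0=2\Delta^2L^S(1,\pi,\ad)\,Q(0).
\end{equation}
The bottom row of $\ua$ is $(0,a^{-1})$, so $R(0,a^{-1})=\overline{W_\varphi(\ua)}\,|a|^{1/2}\beta(a)$.
Hence
\[
Q(0)=\int_{k^\times}\int_A\overline{w(y)}\,\widehat\alpha(y/a)\,\beta(a)\,
\overline{W_\varphi(\ua)}\,|a|^{-3/2}\,da\,d^\times y .
\]
Now shrink the supports of $\alpha$ and $\beta$ to $0$ and $1$. Then $\widehat\alpha\to1$ uniformly
on compact sets, so $Q(0)$ tends to $\overline{\ell(\varphi)}\int\overline w\,d^\times y=1$. The left
side of \eqref{limit} tends to $J(e)$.
\end{proof}

It remains to equate the two values. Put
\[
\Lambda=\frac{L(\frac12,\pi)\zeta_F(2)}{L(1,\pi,\ad)},\qquad
\Lambda_v=\frac{L(\frac12,\pi_v)\zeta_{F_v}(2)}{L(1,\pi_v,\ad)} .
\]
Each $\Lambda_v$ is finite and nonzero, since $\pi_v$ is unitary and generic.

\begin{theorem}
Let $\sigma$ and $\pi$ be as in Proposition~\ref{wald}. For decomposable
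$\varphi_1,\varphi_2\in\sigma$,
\[
\ell(\varphi_1)\overline{\ell(\varphi_2)}
=\tfrac12\,\Lambda\prod_v\Lambda_v^{-1}\ml_v(\varphi_{1,v},\varphi_{2,v}),
\]
and almost all factors of the product equal $1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{first} and~\ref{second}, $C_S\,L^S(\frac12,\pi)=2\Delta L^S(1,\pi,\ad)\neq0$ for every
large $S$. So \eqref{defC} reads
\[
\ell(\varphi_1)\overline{\ell(\varphi_2)}
=\frac12\cdot\frac{L^S(\frac12,\pi)\zeta_F^S(2)}{L^S(1,\pi,\ad)}\,\ml_S(\varphi_1,\varphi_2)
\qquad(\varphi_1,\varphi_2\in\sigma_S).
\]
Given decomposable $\varphi_1,\varphi_2$, enlarge $S$ so that for $v\notin S$ both $\varphi_{i,v}$
equal the spherical unit vector $\varphi_v^\circ$ used to form the restricted tensor product. Then
$\mu_{\varphi_1,\varphi_2}$ is the product of the local measures, so $\ml_S=\prod_{v\in S}\ml_v$ and
\[
\ell(\varphi_1)\overline{\ell(\varphi_2)}
=\tfrac12\,\Lambda\prod_{v\in S}\Lambda_v^{-1}\ml_v(\varphi_{1,v},\varphi_{2,v}).
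\]
Finally, apply this identity to one decomposable vector $\varphi_1=\varphi_2$ on which $\ell$ does
not vanish, first with $S$ and then with $S\cup\{v\}$. Dividing, we find
$\Lambda_v^{-1}\ml_v(\varphi_v^\circ,\varphi_v^\circ)=1$ for almost all $v$. So for any decomposable
$\varphi_1,\varphi_2$, the product over a sufficiently large $S$ is the product over all places.
\end{proof}

\end{document}
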